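\documentclass{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Thermal Corrections to the Electron Mass and Wavefunction\\
at Second and Higher Orders in a Photon Bath}

\bigskip
\textbf{Abstract}
\end{center}

{\small The electron propagator in blackbody radiation is calculated beyond one loop. The two-loop dispersion relation is obtained for arbitrary momentum, without expansion in $T/m$. It has no $\alpha^2T^2$ term, and for an electron at rest the real two-loop shift begins with $\alpha^2T^4\ln(m/T)$, which is given together with its constant. The wavefunction renormalization constant at rest is then derived through order $T^2/m^2$ \emph{to all orders in} $\alpha$. In Feynman gauge it is fixed by three vacuum quantities: the anomalous magnetic moment, the slope of the Dirac form factor and the slope of the vacuum polarization. The two- and three-loop coefficients are given explicitly, as is the two-loop coefficient for the gauge invariant Coulomb gauge field. No infrared divergence remains. These results correct the existing two-loop expressions at low temperature. Thermal pairs, which are exponentially rare for $T\ll m$, are not included.}

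\medskip
PACS: 11.10.Wx, 12.20.-m, 11.10.Gh, 14.60.Cd

Keywords: thermal field theory, electron self energy, wavefunction renormalization, forward scattering, NRQED

\section{Introduction}

Electrons in the early Universe and in stellar interiors move through thermal radiation, and reaction rates there depend on how the radiation changes their propagation. When the temperature $T$ falls well below the electron mass $m$, thermal pairs disappear exponentially. Every power correction in $T/m$ is then due to photons.

The bath moves the pole of the propagator, gives it a width and changes its residue $Z_2$. At one loop these effects are well known [1--3], and the squared mass rises by $2\pi\alpha T^2/3$. Weldon [4] showed that at this order the branch point of the vacuum propagator becomes a simple pole. In Feynman gauge the pole of an electron at rest has a spurious imaginary part $+\alpha T$.

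For massive electrons the two-loop self energy was studied in Ref.~[5]. Haseeb and Masood [6,7] derived from it a second order expression for $Z_2$ at general temperature. Its low temperature limit contains a term $2\alpha^2T^2/3\pi^2m^2$ in $Z_2^{-1}$ and the infrared divergent integral $I_A=8\pi\int dk\,n(k)/k$. It is accompanied by a mass shift of order $\alpha^2T^2/m$. Later two-loop work [8,9] treats massless electrons at high temperature and does not reach this regime.

Here we calculate the terms that contain no Fermi--Dirac factor, using known methods. Thermal self energies are written as averages of forward scattering amplitudes [10,11]. The scales $m$ and $T$ are separated with nonrelativistic QED (NRQED) [12,13], which was used at finite temperature in Ref.~[14]. Soft photons are summed with the path integral over electron trajectories [15]. To our knowledge, the two-photon term (\ref{Pi2}), the mass formula (\ref{M2}) and the terms beyond one loop in Eqs.~(\ref{ZF})--(\ref{ZC}) are new.

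Section 2 gives the two-loop dispersion relation. Section 3 gives $Z_2$. Section 4 compares the results with earlier work and states their range.

\section{Loop corrections to the electron self energy}

The mass $m$ and the coupling $\alpha=e^2/4\pi$ are the physical vacuum values. The bath has four-velocity $u$, and $n(\omega)=(e^{\omega/T}-1)^{-1}$. In the real time formalism the pole through order $\alpha^2$ receives terms with one and with two Bose factors:
\begin{equation}
p^2=m^2+\frac{2\pi\alpha T^2}{3}+\Pi_1(p)+\Pi_2(p). \label{disp}
\end{equation}
We use Coulomb gauge in the rest frame of $p$, where the spurious imaginary part is absent, and vary $p^2$ at fixed direction of $p$. The one-loop shift is constant, so Eq.~(\ref{disp}) also holds at fixed spatial momentum to this order. Below we abbreviate
\begin{equation}
L=\ln\frac{m}{4\pi T}+\gamma_E+\frac{i\pi}{2},\qquad z=\frac{\zeta'(-3)}{\zeta(-3)}.
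\end{equation}

\subsection{One thermal photon}

The term linear in $n$ is [10]
\begin{equation}
\delta p^2=-16\pi m\int\frac{d^3k}{(2\pi)^32|\mathbf k|}\,n(k\cdot u)\,f(\nu),\qquad \nu=\frac{p\cdot k}{m}, \label{lin}
\end{equation}
where $f$ is the spin averaged forward Compton amplitude in vacuum. The Thomson theorem and the forward dispersion relation [16] give
\begin{equation}
f(\nu)=-\frac{\alpha}{m}+\frac{\nu^2}{2\pi^2}\int_0^\infty\frac{d\nu'\,\sigma(\nu')}{\nu'^2-\nu^2-i0}. \label{KK}
\end{equation}
At order $\alpha^2$, $\sigma$ is the Klein--Nishina cross section, and Eq.~(\ref{KK}) has been verified against the one-loop diagrams [17]. The Thomson term has no radiative corrections and produces the $2\pi\alpha T^2/3$ in Eq.~(\ref{disp}).

With $x=\nu/m$ and $r=(1+xy)^{-1}$,
\[
\sigma=\frac{\pi\alpha^2}{m^2}\int_0^2dy\,[r^3+r-y(2-y)r^2].
\]
Since $\int_0^\infty dx\,x^{s-1}r^j=y^{-s}B(s,j-s)$, its Mellin transform for $0<\mathrm{Re}\,s<1$ is
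\[
\int_0^\infty dx\,x^{s-1}\sigma=\frac{\pi^2\alpha^2}{m^2}\frac{2^{1-s}R(s)}{\sin\pi s},\qquad
R(s)=\frac{2-s}{2}+\frac1{1-s}-\frac{4(1-s)}{(2-s)(3-s)}.
\]
We insert the inverse transform in Eq.~(\ref{KK}) and use
\[
\int_0^\infty\frac{dx'\,x'^{-s}}{x'^2-x^2-i0}=\frac\pi2\,x^{-s-1}\Big(i-\tan\frac{\pi s}2\Big).
\]
The thermal average of a power of $\nu$ is elementary. With $\cosh\eta=p\cdot u/m$,
\begin{equation}
\Pi_1=\alpha^2T^2\!\int_{\frac12-i\infty}^{\frac12+i\infty}\!\frac{ds}{2\pi i}\Big(\frac{2T}{m}\Big)^{1-s}
\frac{\tan\frac{\pi s}{2}-i}{\sin\pi s}\,R(s)\,\Gamma(2-s)\zeta(3-s)\frac{\sinh(2-s)\eta}{\sinh\eta}. \label{Pi1}
\end{equation}

The integrand falls exponentially along the contour, so moving the contour to the left gives the low temperature expansion. There is a simple pole at $s=0$ and a double pole at $s=-1$. We need $R(0)=R(-1)=\frac43$, $R'(-1)=-\frac{11}{36}$ and $\psi(4)+\zeta'(4)/\zeta(4)=\ln2\pi-z$. At rest,
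\begin{equation}
\Pi_1=-\frac{16i\zeta(3)\alpha^2T^3}{3\pi m}+\frac{32\pi^2\alpha^2T^4}{45m^2}\Big(L-\gamma_E+z-\frac{11}{48}\Big)+O(T^5). \label{Pi1low}
\end{equation}

\subsection{Two thermal photons}

In the term with two Bose factors both photon lines are thermal and all electron lines are retarded. It is therefore the average of the Dirac propagator $S=(\slashed P-e\slashed A-m)^{-1}$ over a Gaussian classical field with
\[
\langle A^\mu(x)A^\nu(0)\rangle=\int_k\sum_{\rm pol}\epsilon^\mu\epsilon^\nu e^{-ik\cdot x},\qquad
\int_k\equiv\int\frac{d^4k}{(2\pi)^3}\,\delta(k^2)\,n(|k\cdot u|).
\]
Both signs of the frequency are included, and $\int_k1=T^2/12$. The polarization vectors are real, with $\epsilon\cdot k=\epsilon\cdot p=0$.

It is simpler to average the squared propagator
\[
\frac{S+\gamma_5S\gamma_5}{2m}=\frac1{P^2-m^2+W},\qquad W=-e(\slashed P\slashed A+\slashed A\slashed P)+e^2A^2 .
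\]
Its average is $(p^2-m^2+\mathcal S)^{-1}$, where $\mathcal S$ is the one-particle irreducible part of $\langle W\rangle-\langle WR_0W\rangle+\dots$ and $R_0=(P^2-m^2)^{-1}$. It has the same pole as $\langle S\rangle$. The two spin states are degenerate by parity and rotational symmetry, so there is only one such pole. It can therefore be located from the trace of $\mathcal S$, which we normalize by $\tr1=1$.

Put $F=\slashed k\slashed\epsilon$, so that $F^2=0$. Absorption of a photon by a line of momentum $q$ gives $-e(2q\cdot\epsilon+F)$. Emission leaving momentum $q$ gives $-e(2q\cdot\epsilon-F)$. The two-photon vertex is $2e^2\epsilon_1\cdot\epsilon_2$. At order $e^2$ the exchange graph is proportional to $F^2$ and vanishes. Hence $\mathcal S=e^2\langle A^2\rangle=-e^2T^2/6$ for every $p^2$, and iterating the pole condition produces no term of order $e^4$.

At order $e^4$ we set $p^2=m^2$ and define
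\begin{gather*}
a=p\cdot k_1,\quad b=p\cdot k_2,\quad c=k_1\cdot k_2,\\
w=\epsilon_1\cdot\epsilon_2,\quad x_1=k_1\cdot\epsilon_2,\quad x_2=k_2\cdot\epsilon_1 .
\end{gather*}
The traces needed are
\begin{equation}
\tr F_1F_2=x_1x_2-cw\equiv\lambda,\qquad \tr(F_1F_2)^2=4\lambda^2-2c^2. \label{traces}
\end{equation}
To check the second one, use the invariance of $F_i$ under shifts of $\epsilon_i$ along $k_i$ to set $x_1=x_2=0$. Then $F_1F_2=-\slashed k_1\slashed k_2\slashed\epsilon_1\slashed\epsilon_2$, and the trace of its square factorizes into $2c^2(2w^2-1)$.

The graphs that contain the intermediate momentum $p+k_1+k_2$ sum to
\[
\mathcal S_{\rm I}=-\frac{e^4}{2}\int_{k_1}\!\int_{k_2}\sum_{\rm pol}\frac{\tr\bar UU}{2(a+b+c)},
\]
where
\[
U=2w-\frac{2x_1F_1+F_2F_1}{2a}-\frac{2x_2F_2+F_1F_2}{2b},
\]
\[
\bar U=2w-\frac{F_1F_2-2x_1F_1}{2a}-\frac{F_2F_1-2x_2F_2}{2b}.
\]
The terms of $\bar UU$ in $1/a^2$ and $1/b^2$ vanish because $F_i^2=0$. Equation (\ref{traces}) then gives
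\[
\tr\bar UU=4w^2-\frac{2w\lambda(a+b)}{ab}-\frac{2w\lambda c+c^2}{ab}
=4w^2-\frac{c^2}{ab}-\frac{2w\lambda}{ab}(a+b+c).
\]

The remaining graphs have the two-photon vertex between two single vertices. If that vertex is contracted with itself, the graph is proportional to $F_1^2=0$. Otherwise it equals
\[
\mathcal S_{\rm II}=-e^4\int_{k_1}\!\int_{k_2}\sum_{\rm pol}\frac{w\lambda}{2ab},
\]
which cancels the term in $\mathcal S_{\rm I}$ proportional to $w\lambda$. Finally $\sum_{\rm pol}w^2=1+\cos^2\theta$, where $\cos\theta=1-m^2c/ab$ is the cosine of the angle between the photons in the electron rest frame. Thus
\begin{equation}
\boxed{\ \Pi_2=e^4\int_{k_1}\!\int_{k_2}\frac{1+(1-m^2c/ab)^2-c^2/ab}{a+b+c+i0}\ } \label{Pi2}
\end{equation}
with $i0$ carrying the sign of the energy of $p+k_1+k_2$. At the pole the numerator is the Klein--Nishina function, as unitarity requires. Equations (\ref{disp}), (\ref{Pi1}) and (\ref{Pi2}) give the two-loop dispersion relation in the photon bath for all $T/m$ and all momenta.

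\subsection{The mass at low temperature}

At rest, with $h(\omega)=|\omega|\,n(|\omega|)$, $h_i=h(\omega_i)$ and $y=1-\cos\theta$,
\begin{equation}
\Pi_2=\frac{\alpha^2}{2\pi^2}\int_0^2dy\int_{-\infty}^\infty d\omega_1d\omega_2\,h_1h_2\,
\frac{2-2y+y^2-y^2\omega_1\omega_2/m^2}{m(\omega_1+\omega_2)+y\omega_1\omega_2+i0}. \label{rest}
\end{equation}
This may be expanded in $1/m$ under the integral. To see why, cut the integrand off smoothly at $|\omega_i|\sim m/4$, with an exponentially small error, and put $\xi_i=(m/y)\ln(1+y\omega_i/m)$. The denominator becomes $m(\xi_1+\xi_2+i0)$ times a smooth positive function. The rest of the integrand and all its derivatives in $1/m$ are Lipschitz in $\xi_i$ and decay exponentially. Taylor's theorem therefore applies, and no logarithms arise.

The averages over $y$ of $2-2y+y^2$ and of $y(2-2y+y^2)$ both equal $\frac43$, so
\[
\Pi_2=\frac{4\alpha^2}{3\pi^2}\int d\omega_1d\omega_2\,h_1h_2\Big[\frac{1}{m(\omega_1+\omega_2+i0)}-\frac{\omega_1\omega_2}{m^2(\omega_1+\omega_2+i0)^2}\Big]+O(T^5).
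\]
In the first term the principal value vanishes by symmetry, and the delta function leaves $\int_0^\infty\omega^2n^2d\omega=[\pi^2/3-2\zeta(3)]T^3$. In the second term we use
\[
\frac1{(\omega+i0)^2}=-\int_0^\infty dt\,t\,e^{i\omega t},\qquad
\int_0^\infty d\omega\,\omega n\cos\omega t=\frac{\pi^2T^2}{2}\,\phi(\pi Tt),
\]
where $\phi(x)=x^{-2}-\chi(x)$ and $\chi(x)=\sinh^{-2}x$. This gives
\begin{equation}
\Pi_2=-\frac{8i\alpha^2T^3}{3\pi m}\Big[\frac{\pi^2}3-2\zeta(3)\Big]-\frac{4\pi^2\alpha^2T^4}{3m^2}N+O(T^5),\quad N=\int_0^\infty x\,\phi'^2dx. \label{Pi2low}
\end{equation}

To evaluate $N$ we insert $x^\delta$ and continue each term analytically. We use $\chi'^2=(\chi''''-16\chi)/30$ and $\hat\chi(s)\equiv\int_0^\infty x^{s-1}\chi\,dx=2^{2-s}\Gamma(s)\zeta(s-1)$. Integration by parts gives
\[
N=\lim_{\delta\to0}\Big\{\Big[4(2-\delta)+\frac{\delta(\delta^2-1)(\delta-2)}{30}\Big]\hat\chi(\delta-2)-\frac8{15}\hat\chi(\delta+2)\Big\}.
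\]
Up to $O(\delta)$, $15\hat\chi(\delta-2)=\delta^{-1}+\frac32-\gamma_E-\ln2+z$ and $\hat\chi(\delta+2)=\delta^{-1}+1-\ln2$. Therefore
\[
N=\frac1{225}+\frac8{15}(z-\gamma_E).
\]
Both $\zeta(3)$ and $z$ cancel in the sum of Eqs.~(\ref{Pi1low}) and (\ref{Pi2low}). The complex mass $M$ of an electron at rest is
\begin{equation}
\boxed{\ M^2=m^2+\frac{2\pi\alpha T^2}3-\frac{8\pi i\alpha^2T^3}{9m}+\frac{32\pi^2\alpha^2T^4}{45m^2}\Big(L-\frac{19}{80}\Big)+O\Big(\frac{\alpha^2T^5}{m^3},\alpha^3\Big).\ } \label{M2}
\end{equation}

\section{The Wavefunction Renormalization}

Let $\psi_+=\frac12(1+\gamma^0)\psi$, and for either spin component let
\[
G(\tau)=\int d^dx\,\langle\psi_+(\tau,\mathbf x)\psi_+^\dagger(0)\rangle ,\qquad d=3-2\varepsilon .
\]
We shall find, order by order, that
\begin{equation}
\ln G(\tau)=\ln Z_2-iM\tau+\text{terms vanishing as }\tau\to\infty . \label{def}
\end{equation}
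So $Z_2$ is the residue at the complex pole. The limit $\varepsilon\to0$ is taken at fixed $\tau$, and no photon mass is introduced. The vacuum on-shell constant in dimensional regularization is denoted by $Z_2^0$, and
\[
\ell=\frac1\varepsilon-\gamma_E+\ln\frac{4\pi\mu^2}{m^2}.
\]
We treat two gauges. One is the Feynman gauge of Refs.~[1,6], with all four polarizations thermal. The other is Coulomb gauge, in which $\psi$ is Dirac's gauge invariant field $\psi_C=\exp(-ie\nabla^{-2}\nabla\!\cdot\!\mathbf A)\psi$ [18].

\subsection{Separation of the scales $m$ and $T$}

Loop momenta of order $m$ do not feel the bath. In dimensional regularization they are absorbed, to all orders, into the vacuum coefficients of NRQED [12,13]. With $\boldsymbol\pi=-i\nabla-e\mathbf A$, the two-component field $\varphi$ has the Hamiltonian
\begin{equation}
H=eA^0+\frac{\boldsymbol\pi^2}{2m}-c_F\frac{e\,\boldsymbol\sigma\cdot\mathbf B}{2m}-c_D\frac{e\,\nabla\cdot\mathbf E}{8m^2}+H_{\rm so}+O(m^{-3}).
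\end{equation}
The spin-orbit term $H_{\rm so}$ is of order $m^{-2}$ and traceless in spin, so it drops out at that order. In terms of the anomaly $a_e$ and the Dirac form factor $F_1(q^2)$, the coefficients are [13]
\begin{equation}
c_F=1+a_e,\quad c_D=1+2a_e+8m^2F_1'(0),\quad m^2F_1'(0)=-\frac{\alpha\ell}{6\pi}-\frac{\alpha}{8\pi}+\rho . \label{cD}
\end{equation}
Here $\rho$ is the infrared finite sum of the terms with two or more loops.

Electron loops multiply the transverse photon propagator by $1-\kappa k^2/m^2+O(m^{-4})$, where $\kappa=\alpha/15\pi+\dots$. In Coulomb gauge this adds only instantaneous terms. In Feynman gauge it also adds $-\kappa k^\mu k^\nu/m^2$ times the free scalar propagator. Photon self-interactions start at $m^{-4}$, so the soft field is Gaussian to our accuracy.

The hard subgraphs are covariant under gauge transformations of the soft field. After $D_0\varphi$ is eliminated by the equation of motion, parity and rotational symmetry leave
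\begin{equation}
\psi_+=\sqrt{Z_2^0}\,e^{-imt}\Big[1+c_2\frac{\boldsymbol\pi^2}{m^2}+c_B\frac{e\,\boldsymbol\sigma\cdot\mathbf B}{m^2}+O(m^{-3})\Big]\varphi . \label{field}
\end{equation}
The $c_B$ term also drops out. The coefficient $c_2$ is fixed by the vacuum matrix element $\langle0|\psi_+|p\rangle$. In Feynman gauge Lorentz invariance gives $\langle0|\psi|p\rangle=\sqrt{Z_2^0}\,u(p)$ with $u^\dagger u=1$. The upper components of $u$ carry the factor $\sqrt{(E_p+m)/2E_p}$, so
\[
c_2^F=-\tfrac18\quad\text{to all orders.}
\]

For $\psi_C$ we compute the matrix element with Feynman gauge rules. At one loop the self-contraction of the exponential is scaleless. Its contraction with the electron line adds $Vu(p)$, where
\[
V=-ie^2\mu^{2\varepsilon}\!\int\!\frac{d^{d+1}k}{(2\pi)^{d+1}}\frac{1-2\mathbf p\cdot\mathbf k/\mathbf k^2+k^0\boldsymbol\alpha\cdot\mathbf k/\mathbf k^2}{k^2(k^2-2p\cdot k)},\qquad\boldsymbol\alpha=\gamma^0\boldsymbol\gamma .
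\]
We combine the two covariant denominators with a parameter $x$, integrate over $k^0$, and rescale $\mathbf k\to x\mathbf k$. The second and third terms are then proportional to $x^{-1-2\varepsilon}$ and $x^{-2\varepsilon}$, so that
\[
V=\frac{\alpha}{4\pi}\frac{\Gamma(\varepsilon)}{1-2\varepsilon}\Big(\frac{4\pi\mu^2}{m^2}\Big)^\varepsilon+J\Big[\frac{\mathbf p^2}{\varepsilon}+\frac{E_p\,\boldsymbol\alpha\cdot\mathbf p}{1-2\varepsilon}\Big],
\]
\[
\mathbf pJ=\int\!\frac{d^dk}{(2\pi)^d}\frac{e^2\mu^{2\varepsilon}\,\mathbf k}{4\mathbf k^2[(\mathbf k-\mathbf p)^2+m^2]^{3/2}},\qquad
J\big|_{\mathbf p=0}=\frac{\alpha\,\Gamma(1+\varepsilon)}{2\pi d\,m^2}\Big(\frac{4\pi\mu^2}{m^2}\Big)^\varepsilon .
\]
The first term of $V$ converts the Feynman gauge $Z_2^0$ into the known Coulomb gauge value $1-\alpha\ell/4\pi$ [19]. On the upper components, $E_p\,\boldsymbol\alpha\cdot\mathbf p$ acts as $\mathbf p^2/2+O(\mathbf p^4)$. Hence
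\begin{equation}
c_2^C=-\frac18+\frac{\alpha}{6\pi}\Big(\ell+\frac76\Big)+O(\alpha^2). \label{c2}
\end{equation}

\subsection{The soft integrals}

All soft terms can be expressed through the free thermal correlator of a massless scalar at zero spatial separation,
\[
\Delta(t)=\av{e^{i\omega t}},\qquad
\av{g(\omega)}=\mu^{2\varepsilon}\!\int\!\frac{d^dk}{(2\pi)^d2k}\big[n\,g(k)+(1+n)\,g(-k)\big].
\]
In three dimensions $\Delta(t)=-\frac14T^2\chi(\pi Tt)$, which decays exponentially. At small $t$,
\[
\Delta=\Delta_0(t)+\Delta_T+O(t^2),\qquad \Delta_0=\frac{\Gamma(1-\varepsilon)(\pi\mu^2)^\varepsilon}{4\pi^2(it)^{2-2\varepsilon}} .
\]
The constant $\Delta_T=\av1$ tends to $T^2/12$. It is kept in $d$ dimensions until the poles cancel.

We split each time integral at a small $t_0$. Below $t_0$ the only pole comes from
\[
\int_0^{t_0}t\Delta_0\,dt=-\frac1{8\pi^2}\Big[\ell+2\ln\frac{mt_0}2+2\gamma_E+i\pi\Big].
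\]
Above $t_0$ we set $d=3$ and use $\chi^2=\chi''/6-2\chi/3$. With $x_0=\pi Tt_0$, and omitting powers of $x_0$ that cancel between the two ranges,
\begin{gather*}
\int_{x_0}^\infty\chi=-1,\qquad\int_{x_0}^\infty x\chi=1-\ln2x_0,\\
\int_{x_0}^\infty\chi^2=\frac23,\qquad\int_{x_0}^\infty x\chi^2=\frac23\ln2x_0-\frac{13}{18}.
\end{gather*}
The four integrals we need are therefore
\begin{align}
I_1&=\int_0^\infty\!\Delta\,dt=\frac T{4\pi},& I_2&=\int_0^\infty\! t\Delta\,dt=-\frac{\ell+2L+2}{8\pi^2},\nonumber\\
I_3&=\int_0^\infty\!\Delta^2dt=\frac{T^3}{24\pi},& I_4&=\int_0^\infty\! t\Delta^2dt=-\frac{\Delta_T}{4\pi^2}\Big(\ell+2L+\frac{13}6\Big). \label{I}
\end{align}

\subsection{One soft photon line}

We write $\ln G=\ln Z_2^0-im\tau+W_1+W_2+\dots$, where $W_j$ contains $j$ soft photon lines. At large $\tau$, $W_1$ equals $-i\Sigma(0)\tau+\Sigma'(0)$ plus the contribution of the operator in Eq.~(\ref{field}). Here $\Sigma(E)$ is the one-loop NRQED self energy at zero momentum,
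\[
\Sigma(E)=\frac{e^2d_A\Delta_T}{2m}+e^2\Big\langle\!\!\Big\langle\frac{\mathcal N(\omega)}{E+\omega-\omega^2/2m+i0}\Big\rangle\!\!\Big\rangle .
\]
The number of spatial polarizations is $d_A=d$ in Feynman gauge and $d_A=d-1$ in Coulomb gauge. The numerators are
\[
\mathcal N^F=-1+\frac{\omega^2}{4m^2}\big(c_D+1+2c_F^2-4\kappa\big),\qquad \mathcal N^C=\frac{c_F^2\,\omega^2}{2m^2}.
\]
In $\mathcal N^F$ the $-1$ and the $c_D$ term come from the square of the scalar vertex $e(1-c_D\omega^2/8m^2)A^0$. The other three terms come from the convection current, the magnetic moment and the vacuum polarization. The instantaneous Coulomb interaction is scaleless.

We expand the recoil term in the denominator. To first order in $E$,
\begin{align*}
\av{(E+\omega)^{-1}}&=-iI_1+EI_2,&\av{\omega^2(E+\omega)^{-2}}&=\Delta_T+2iEI_1,\\
\av{\omega^4(E+\omega)^{-3}}&=-3E\Delta_T,&\av{\omega^2(E+\omega)^{-1}}&=-E\Delta_T ,
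\end{align*}
where $\av\omega=0$ was used. At zero total momentum and to this order, the $\boldsymbol\pi^2$ terms at the two ends add $2c_2e^2\langle\mathbf A^2\rangle/m^2=2c_2d_Ae^2\Delta_T/m^2$. Altogether,
\begin{align}
W_1^F&=-i\tau\Big(\frac{e^2\Delta_T}m+i\alpha T\Big)-e^2I_2-\frac{i\alpha T}m-\frac{e^2\Delta_T}{4m^2}\big(1+c_D+2c_F^2-4\kappa\big),\label{W1F}\\
W_1^C&=-i\tau\frac{e^2\Delta_T}m-\frac{e^2\Delta_T}{m^2}\Big(\frac{c_F^2}2-2(d-1)c_2^C\Big).\label{W1C}
\end{align}

\subsection{Two or more soft photon lines}

We write the propagator as an integral over paths $\mathbf x(t)$ with a free end point. The velocity is then Gaussian, with
\[
\langle\dot x_i(s)\dot x_j(s')\rangle=\frac im\,\delta_{ij}\delta(s-s'),
\]
so each factor of $\mathbf x$ counts as $m^{-1/2}$. Averaging the minimal coupling over the soft field in Feynman gauge gives the weight
\[
\exp\Big[-\frac{e^2}2\int_0^\tau\!\!\int_0^\tau dt\,dt'\,(\dot{\mathbf x}\cdot\dot{\mathbf x}'-1)\,\Delta(|t-t'|,\mathbf x-\mathbf x')\Big],
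\]
where $\Delta(t,\mathbf r)$ is the correlator at separation $\mathbf r$.

The logarithm of $G$ is the cumulant expansion of the exponent. The static part of a photon line depends on neither path nor spin, so it contributes only to $W_1$. By rotational symmetry there is no term linear in $\mathbf x$. The only term of order $1/m$ is the quadratic term $S_2$, because $\mathbf B$ is uncorrelated with $A^0$. Lines ending on the other vertices of $H$ are of order $m^{-2}$ or smaller. The end point term $\boldsymbol\pi^2/m^2=\dot{\mathbf x}^2$ counts as $1/m$, so at order $m^{-2}$ it connects to only one line. Consequently
\begin{equation}
W_2=\tfrac12\langle S_2^2\rangle_{\rm conn}+O(m^{-3}),\qquad W_j=O(m^{-3})\quad(j\ge3). \label{count}
\end{equation}
This is why the soft expansion stops at two lines, whatever the order in $\alpha$.

The wave equation gives $\Delta(t,\mathbf r)=\Delta(t)+\mathbf r^2\ddot\Delta(t)/2d+\dots$. We write $\mathbf x-\mathbf x'$ as an integral of the velocity and use, for $s>s'$,
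\[
\int_s^\tau\!dt\int_0^{s'}\!dt'\,\ddot\Delta(t-t')=\Delta(\tau)-\Delta(s)-\Delta(\tau-s')+\Delta(s-s').
\]
Then $S_2=-\frac12e^2\iint ds\,ds'\,\dot{\mathbf x}(s)\cdot\dot{\mathbf x}(s')K(s,s')$, with a symmetric kernel that for $s>s'$ is
\[
K^F=\frac{(d-1)\Delta(s-s')+\Delta(s)+\Delta(\tau-s')-\Delta(\tau)}{d}.
\]
In Coulomb gauge the same counting applies, and the transverse projector gives directly $K^C=(d-1)\Delta(s-s')/d$. In either gauge
\[
W_2=-\frac{e^4d}{2m^2}\int_{\tau>s>s'>0}ds\,ds'\,K^2 .
\]

At large $\tau$ the square of $\Delta(s-s')$ integrates to $\tau I_3-I_4$. The squares of $\Delta(s)$ and $\Delta(\tau-s')$ each give $I_4$. Each cross term with $\Delta(s-s')$ is a total derivative, for example
\[
2\int_0^\tau ds\,\Delta(s)\int_0^s dt\,\Delta(t)\longrightarrow I_1^2 .
\]
The product $\Delta(s)\Delta(\tau-s')$ and the terms containing $\Delta(\tau)$ vanish as $\tau\to\infty$. Hence
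\begin{align}
W_2^C&=-\frac{e^4(d-1)^2}{2dm^2}(\tau I_3-I_4),\label{W2C}\\
W_2^F&=W_2^C-\frac{e^4}{dm^2}\big[I_4+(d-1)I_1^2\big].\label{W2F}
\end{align}
These expressions establish the form (\ref{def}) through order $m^{-2}$.

\subsection{The renormalization constant}

In Feynman gauge the coefficient of $e^4I_4/m^2$ is
\[
\frac{(d-1)^2-2}{2d}=\frac13\Big(1-\frac{10}3\varepsilon\Big)+O(\varepsilon^2).
\]
The $\tau$-independent part of $W_2^F$ is therefore
\[
-\frac{e^2\Delta_T}{m^2}\,\frac\alpha\pi\Big[\frac13\Big(\ell+2L-\frac76\Big)+2\Big].
\]
Its pole cancels the pole of $c_D$ in Eq.~(\ref{W1F}). Adding the two contributions gives the main result,
\begin{equation}
\boxed{\ \ln\frac{Z_2^F}{Z_2^0}=\frac\alpha{2\pi}(\ell+2L+2)-\frac{i\alpha T}m-\frac{\pi\alpha T^2}{3m^2}\,B_F+O\Big(\frac{T^3}{m^3}\Big),\ } \label{ZF}
\end{equation}
where, to all orders in $\alpha$,
\begin{equation}
\boxed{\ B_F=1+\frac32a_e+\frac12a_e^2+2\rho-\kappa+\frac\alpha\pi\Big(\frac23L+\frac{49}{36}\Big).\ } \label{BF}
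\end{equation}
The remainder in Eq.~(\ref{ZF}) may contain logarithms. The pole in the first term cancels the infrared pole $-\alpha/2\pi\varepsilon$ of $\ln Z_2^0$. Thus $Z_2^F$ has only the ultraviolet divergences of the vacuum theory.

The vacuum constants through two loops are [20--22]
\begin{align*}
a_e&=\frac\alpha{2\pi}+\Big(\frac\alpha\pi\Big)^2\Big[\frac{197}{144}+\frac{\pi^2}{12}-\frac{\pi^2}2\ln2+\frac34\zeta(3)\Big],\\
\rho&=\Big(\frac\alpha\pi\Big)^2\Big[-\frac{4819}{5184}-\frac{49\pi^2}{432}+\frac{\pi^2}2\ln2-\frac34\zeta(3)\Big],\\
\kappa&=\frac\alpha{15\pi}+\frac{41}{162}\Big(\frac\alpha\pi\Big)^2 .
\end{align*}
They give the two- and three-loop thermal terms:
\begin{equation}
B_F=1+\frac\alpha\pi\Big(\frac23L+\frac{92}{45}\Big)+\Big(\frac\alpha\pi\Big)^2\Big[\frac{7-11\pi^2}{108}+\frac{\pi^2}4\ln2-\frac38\zeta(3)\Big]+O(\alpha^3). \label{B3}
\end{equation}

In Coulomb gauge the $\tau$-independent part of $W_2^C$ is
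\[
-\frac{(d-1)e^2\Delta_T}{m^2}\,\frac{\alpha}{3\pi}\Big(\ell+2L+\frac{11}6\Big).
\]
Its pole cancels that of $c_2^C$ in Eq.~(\ref{W1C}). The residue of the gauge invariant field is then
\begin{equation}
\boxed{\ \frac{Z_2^C}{Z_2^{0,C}}=1-\frac{\pi\alpha T^2}{3m^2}-\frac{4\alpha^2T^2}{9m^2}\Big(L+\frac{17}{24}\Big)+O\Big(\frac{\alpha^3T^2}{m^2},\frac{T^3}{m^3}\Big).\ } \label{ZC}
\end{equation}

\section{Results and Discussion}

The terms linear in $\tau$ in Section 3 give, through order $m^{-2}$ and to all orders in $\alpha$,
\begin{equation}
M=m+\frac{\pi\alpha T^2}{3m}-i\gamma,\qquad\gamma=\frac{4\pi\alpha^2T^3}{9m^2}, \label{Mall}
\end{equation}
with the additional term $+i\alpha T$ of Ref.~[4] in Feynman gauge. This agrees with Eq.~(\ref{M2}), which was derived by a different method. From Eq.~(\ref{M2}), the leading real mass shift at two loops is
\begin{equation}
\delta m^{(2)}=\frac{16\pi^2\alpha^2T^4}{45m^3}\Big[\ln\frac m{4\pi T}+\gamma_E-\frac{63}{160}\Big].
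\end{equation}

There are several further checks.
\begin{itemize}
\item The width $2\gamma$ equals the Thomson rate with stimulated emission, $\sigma_T\int_0^\infty\omega^2n(1+n)\,d\omega/\pi^2$, where $\sigma_T=8\pi\alpha^2/3m^2$.
\item In Coulomb gauge, detailed balance relates the two-photon rate at energies $\pm E$ off the mass shell by the factor $e^{E/T}$. This requires $\mathrm{Im}\ln Z_2^C=-\gamma/2T$, which Eq.~(\ref{ZC}) satisfies.
\item In each gauge the ultraviolet pole of $W_2$ cancels an independently determined infrared pole of a vacuum coefficient. The coefficient is $c_D$ in one gauge and $c_2^C$ in the other.
\item The one-loop term $-\pi\alpha T^2/3m^2$ in $Z_2$ is the known one [1].
\end{itemize}

The results disagree with Refs.~[6,7]. The low temperature self energy given there shifts the mass at order $\alpha^2T^2/m$. Equation (\ref{Mall}) shows that no such term exists in either gauge. This is expected from the Thomson theorem, since the $T^2$ term probes the Compton amplitude only at zero frequency, where it is fixed by the physical charge and mass.

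For the wavefunction, the second order $T^2$ term of Ref.~[6] is replaced by
\[
\ln Z_2^F\supset-\frac{\alpha^2T^2}{m^2}\Big(\frac29L+\frac{92}{135}\Big).
\]
It contains a logarithm that is absent there, and the divergent integral $I_A$ does not appear. Equation (\ref{BF}) shows that at order $T^2/m^2$ this logarithm receives no corrections from higher loops. It also shows that no further thermal calculation is needed for any higher coefficient. A different infrared prescription can change a Feynman gauge residue, but it cannot restore the $\alpha^2T^2$ mass shift. The general temperature self energy of Ref.~[6] is thus incorrect in its low temperature limit.

The range of the present results is limited in two ways. First, terms with Fermi--Dirac factors are omitted. They are exponentially small for $T\ll m$ and do not affect any coefficient above. For $T\gtrsim m$ they are essential and require a resummation of screening, as in the massless case [8]. There Eqs.~(\ref{Pi1}) and (\ref{Pi2}) give only the photon part of the dispersion relation, and we make no claim about the complete result. Second, $Z_2$ has been calculated only for an electron at rest in the bath, and only through order $T^2/m^2$. The extension to thermal pairs and to the residue of a moving electron remains open.

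\begin{quotation}
\textbf{References}
\end{quotation}

{\small
\begin{enumerate}
\item J.F. Donoghue and B.R. Holstein, Renormalization and radiative corrections at finite temperature, Phys. Rev. D 28 (1983) 340.
\item J.F. Donoghue, B.R. Holstein and R.W. Robinett, Quantum electrodynamics at finite temperature, Ann. Phys. (N.Y.) 164 (1985) 233.
\item K. Ahmed and S. Saleem (Masood), Renormalization and radiative corrections at finite temperature reexamined, Phys. Rev. D 35 (1987) 1861.
\item H.A. Weldon, Mass-shell behavior of electron propagator at low temperature, arXiv:hep-ph/9810324.
\item M. Qader (Haseeb), S.S. Masood and K. Ahmed, Second-order electron mass dispersion relation at finite temperature, Phys. Rev. D 44 (1991) 3322; 46 (1992) 5633.
\item M.Q. Haseeb and S.S. Masood, Second order thermal corrections to electron wavefunction, arXiv:1105.3055.
\item M.Q. Haseeb and S.S. Masood, Two loop low temperature corrections to electron self energy, arXiv:1105.3054.
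\item E. Mottola and Z. Sz\'ep, Systematics of high temperature perturbation theory: The two-loop electron self-energy in QED, Phys. Rev. D 81 (2010) 025014.
\item A. Hataei, Hard-region fermion self-energy and fermion--photon vertex in thermal QED through two loops, arXiv:2606.27137.
\item G. Barton, Ann. Phys. (N.Y.) 200 (1990) 271; S. Jeon and P.J. Ellis, Multiple scattering expansion of the self-energy at finite temperature, arXiv:hep-ph/9802246.
\item A. Schenk, Pion propagation at finite temperature, Phys. Rev. D 47 (1993) 5138; F.T. Brandt et al., Retarded thermal Greens functions and forward scattering amplitudes at two loops, arXiv:hep-th/9902083.
\item W.E. Caswell and G.P. Lepage, Phys. Lett. B 167 (1986) 437; M. Beneke and V.A. Smirnov, Nucl. Phys. B 522 (1998) 321.
\item A.V. Manohar, Heavy quark effective theory and nonrelativistic QCD Lagrangian to order $\alpha_s/m^3$, Phys. Rev. D 56 (1997) 230.
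\item M.A. Escobedo and J. Soto, Non-relativistic bound states at finite temperature (I): the hydrogen atom, arXiv:0804.0691.
\item R.P. Feynman, Phys. Rev. 80 (1950) 440. For thermal exponentiation in the recoilless limit see J.-P. Blaizot and E. Iancu, Lifetimes of quasiparticles and collective excitations in hot QED plasmas, arXiv:hep-ph/9607303.
\item W. Thirring, Phil. Mag. 41 (1950) 1193; M. Gell-Mann, M.L. Goldberger and W.E. Thirring, Phys. Rev. 95 (1954) 1612.
\item O. Gryniuk, F. Hagelstein and V. Pascalutsa, Evaluation of the forward Compton scattering off protons: II, arXiv:1604.00789, Appendix A.
\item P.A.M. Dirac, Gauge-invariant formulation of quantum electrodynamics, Can. J. Phys. 33 (1955) 650.
\item G.S. Adkins, One-loop renormalization of Coulomb-gauge QED, Phys. Rev. D 27 (1983) 1814.
\item A. Petermann, Helv. Phys. Acta 30 (1957) 407; C.M. Sommerfield, Phys. Rev. 107 (1957) 328.
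\item R. Barbieri, J.A. Mignaco and E. Remiddi, Electron form factors up to fourth order, Nuovo Cim. A 11 (1972) 824.
\item G. K\"all\'en and A. Sabry, Fourth order vacuum polarization, Dan. Mat. Fys. Medd. 29, no.~17 (1955).
\end{enumerate}
}

\end{document}
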